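# Induction from subquotients and the generating rank of polar Grassmannians

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Let $V$ be a vector space of dimension $N$ over a field $F$, with a nondegenerate quadratic or Hermitian form of Witt index $n$. For $0\le k\le n$ let $\Gamma_k(V)$ be the set of isotropic subspaces of dimension $k$. If $0<k<n$, a *line* of $\Gamma_k(V)$ is a set
$$[A,B]=\{X\in\Gamma_k(V);\ A\subset X\subset B\},$$
where $A\subset B$ are isotropic of dimensions $k-1,k+1$. If $k=n$, a line consists of all $X$ containing a given $A\in\Gamma_{n-1}(V)$. These geometries are the *polar Grassmannians*, and $\Gamma_n(V)$ is the *dual polar space*.

A subset of $\Gamma_k(V)$ is *closed* if it contains each line of which it contains two elements. A subset *generates* if it lies in no proper closed subset. The *generating rank* $\operatorname{gr}\Gamma_k(V)$ is the least size of a generating set. An *embedding* is an injective map to a projective space which has spanning image and takes lines onto lines. Its vector dimension is a lower bound for the generating rank.

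For Hermitian forms over $F\ne\mathbf F_4$ the generating rank is $\binom Nk$ if $k<n$ or $N=2n$, see [BC12], [CGP21]. The following problems are left open in [CGP21, 1.2].

(i) For the Hermitian dual polar space with $F=\mathbf F_4$, $N=2n$, the universal embedding has dimension $(4^n+2)/3$, see [Li02]. The generating rank is expected to be the same. This was known only for $n\le3$, see [C01].

(ii) For quadratic forms and $2<k<n$, only lower bounds were known. For $k=2<n$ and $F$ finite, the value $\binom N2$ was known when $F$ is a prime field [C98], and when $|F|\in\{4,8,9\}$, $N>6$ [CGP21].

(iii) For a split quadratic form, is $\Gamma_2(V)$ generated by the subspaces defined over the prime field? This was studied in [BP01]. By [CGP21], the answer is no if $N=6$ and $F$ is not prime, and yes if $N>6$ and $|F|\in\{4,8,9\}$.

**0.2.** We prove the following.

(a) *The dual polar space in 0.1(i) has generating rank $(4^n+2)/3$ for every $n$* (Theorem 2.6).

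(b) *Let $V$ be quadratic, with $F$ algebraic over its prime field, $k<n$ and $N\ge2k+3$. If $\operatorname{char}F\ne2$ or $k\le2$, then $\operatorname{gr}\Gamma_k(V)=\binom Nk$* (Theorem 5.4).

(c) *If $V$ is split, $N\ge2k+3$ and $F$ is algebraic over its prime field, then $\Gamma_k(V)$ is generated by the subspaces defined over the prime field* (Theorem 5.2).

In particular, (b) covers all finite fields of odd order and all number fields, and for $k=2$ it covers all finite fields. We do not determine the rank for quadratic forms in characteristic $2$ when $2<k<n$. In §6 we show that it can then exceed $\binom Nk$.

**0.3.** The method is adapted from Lusztig's paper [L23]. There a basis is built by induction from a short list of subquotients, and is completed (outside a few exceptional cases) by a single new element. The model is [L23, 1.2], which constructs isotropic subspaces of a symplectic $\mathbf F_2$-space as inverse images under a few maps $v^\perp\to v^\perp/v$. We build generating sets in this way. In §2 we use the same maps, and each branch of the recursion ends with at most one new element. In §4 four such maps suffice, and the new elements are indexed by smaller Grassmannians.

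Transvections were used by Blokhuis and Brouwer [BB03] to find the embedding dimension in the symplectic analogue of 0.1(i). The generating rank in that case is due to Culler [Cu14]. Reductions of the kind given in 3.1 and 3.2 occur in [BC12] and [CGP21, §3], and 4.1 is essentially the known case $k=2$, $N=6$. We include the proofs we need.

**0.4. Notation.** A subspace is *isotropic* if the quadratic form $Q$, or the Hermitian form, vanishes identically on it. The polar form of $Q$ is denoted by $(,)$. We call $Q$ nondegenerate if $V^\perp$ has no nonzero isotropic vector. Linear span is denoted by $\langle\ \rangle$. The prime field of $F$ is $F_0$.

A *split* space has a basis $e_1,f_1,\dots,e_n,f_n$, with one more vector $\rho$ if $N$ is odd, such that
$$Q\Big(\sum_i(x_ie_i+y_if_i)+z\rho\Big)=\sum_ix_iy_i+z^2.$$
A vector or subspace is *rational* if it is defined over $F_0$ in this basis.

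## 1. Stars

**1.1.** Let $\Gamma=\Gamma_k(V)$ and let $A$ be isotropic of dimension $j\le k$. We set $V_A=A^\perp/A$ and
$$\operatorname{St}(A)=\{X\in\Gamma;\ A\subset X\}.$$
Taking inverse images under $A^\perp\to V_A$ identifies $\Gamma_{k-j}(V_A)$, with its lines, with the *star* $\operatorname{St}(A)$. Thus a closed set $\Sigma\subset\Gamma$ gives a closed set $\Sigma_A\subset\Gamma_{k-j}(V_A)$. We say that $A$ is *full* (for $\Sigma$) if $\operatorname{St}(A)\subset\Sigma$. We use the same language for a nonzero isotropic vector and for its span.

For $Z\subset\Gamma$ let $\operatorname{gr}(\Gamma|Z)$ be the least number of elements which must be added to $Z$ to obtain a generating set. By generating the star first, we see that
$$\operatorname{gr}(\Gamma|Z)\le\operatorname{gr}\big(\operatorname{St}(A)\,|\,Z\cap\operatorname{St}(A)\big)+\operatorname{gr}\big(\Gamma\,|\,Z\cup\operatorname{St}(A)\big).\tag{a}$$

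**1.2.** The following is immediate from the definition of a closed set.

(a) *If $Z\subset\Gamma$ meets every line and $\Gamma-Z$ is connected under collinearity, then $Z$ and any one element of $\Gamma-Z$ generate $\Gamma$.*

Now let $V$ be quadratic with $n\ge2$, and let $H$ be any hyperplane of $V$. We use the following known fact, see [CS90], [CGP21, 2.1].

(b) *The elements of $\Gamma_1(V)$ outside $H$ form a connected set.*

Hence:

(c) *The elements of $\Gamma_1(V)$ in $H$, with any one element outside $H$, generate $\Gamma_1(V)$.*

If $V$ is split with $N=4$, then $\Gamma_1(V)$ is a grid, generated by $e_1,f_1,e_2,f_2$. The split spaces form a chain in which each is a hyperplane of the next. So (c) gives:

(d) *If $V$ is split and $N\ge4$, then $\Gamma_1(V)$ is generated by its rational elements.*

## 2. Hermitian spaces over $\mathbf F_4$

**2.1.** Let $E$ be an $\mathbf F_2$-vector space of dimension $2n$ with a nondegenerate symplectic form $(,)$. Extend $(,)$ bilinearly to $V=E\otimes\mathbf F_4$, and let $x\mapsto\bar x$ be the conjugation of $V$. Then $h(x,y)=(x,\bar y)$ is a nondegenerate Hermitian form. Thus $\Delta(E)=\Gamma_n(V)$ is the geometry in 0.1(i). Its lines have three elements. For $v\in E-\{0\}$, the star of $v$ is $\Delta(E_v)$, where $E_v=v^\perp/\langle v\rangle$ is formed in $E$.

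Let $t_v(x)=x+(x,v)v$. We show:

(a) *If $\Sigma\subset\Delta(E)$ is closed and $v\in E-\{0\}$ is full, then $t_v\Sigma=\Sigma$.*

If $L\in\Sigma$ contains $v$, then $t_vL=L$. Otherwise $B=L\cap v^\perp$ has dimension $n-1$, and $L$, $B+\mathbf F_4v$, $t_vL$ are the three elements of the line defined by $B$. The first two lie in $\Sigma$, so the third does too.

For $S\subset E-\{0\}$ we set
$$g(E,S)=\operatorname{gr}\Big(\Delta(E)\,\Big|\,\bigcup_{v\in S}\operatorname{St}(v)\Big).$$
Let $\hat S$ be the smallest set containing $S$ which contains $u+v$ whenever it contains $u,v$ with $(u,v)=1$. By (a) we have $g(E,S)=g(E,\hat S)$. For nonzero $v\notin S$, 1.1(a) gives
$$g(E,S)\le g(E,S\cup\{v\})+g(E_v,S\cap v^\perp),\tag{b}$$
where $S\cap v^\perp$ stands for its image in $E_v$.

**2.2.** Consider a subspace $W\subset E$ with a quadratic form $q:W\to\mathbf F_2$ whose polar form is the restriction of $(,)$. We set $S(W)=q^{-1}(1)$. If $(,)$ is nondegenerate on $W$, we say that $W$ has type $+$ when $q$ vanishes on a subspace of half the dimension, and type $-$ otherwise.

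We call $W$ *admissible* if $(,)$ is nondegenerate on $W$ and one of the following holds:

- $\dim W=2$ and the type is $+$;
- $\dim W=4$ and the type is $-$;
- $\dim W\ge6$.

We show:

(a) *If $W$ is admissible and $\dim W\ge4$, then $S(W)$ spans $W$, and the graph on $S(W)$ defined by $(u,u')=1$ is connected.*

If $q$ vanishes on a coset of a subspace $K\subset W$, then $(K,K)=0$, so $2\dim K\le\dim W$. Applying this to hyperplanes gives the first assertion.

Suppose that $u\ne u'$ in $S(W)$ are orthogonal and have no common neighbour. Then $q$ vanishes on the coset $\{x;(x,u)=(x,u')=1\}$ of codimension $2$, so $\dim W=4$. For $x$ in this coset, $q$ vanishes on the plane $\langle x,u+u'\rangle$. Thus the type is $+$, a contradiction.

**2.3.** The recursion will end with the following statement.

(a) *If $E$, with a form $q$, is itself admissible, then $g(E,S(E))\le1$.*

The orthogonal group $O(q)$ is generated by the $t_v$ with $v\in S(E)$. This is Dieudonné's theorem, whose only exception is dimension $4$, type $+$; see [T92, Ch. 11]. By 2.1(a), any closed set for which all $v\in S(E)$ are full is therefore stable under $O(q)$.

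Let $L\in\Delta(E)$. Its orthogonal for $(,)$ is $\bar L$. Hence $L\cap\bar L=(L\cap E)\otimes\mathbf F_4$ is the radical of the alternating form $(,)|_L$, and has even codimension in $L$. Let $\mathcal O_r$ be the set of $L$ such that
$$q(L\cap E)=0,\qquad\dim(L\cap E)=n-2r.$$
Every $L$ which contains no vector of $S(E)$ lies in some $\mathcal O_r$. We show:

(b) *$O(q)$ is transitive on each nonempty $\mathcal O_r$.*

Let $L,L'\in\mathcal O_r$. By Witt's theorem we may assume that $L\cap E=L'\cap E=A$. The stabilizer of $A$ induces the whole orthogonal group of $A^\perp/A$, so we may assume that $A=0$ and $n>0$.

Then $V=L\oplus\bar L$. The map $x\mapsto x+\bar x$ is an $\mathbf F_2$-linear isomorphism $L\to E$, which carries $\operatorname{Tr}(,)$ to $(,)$. Here $\operatorname{Tr}:\mathbf F_4\to\mathbf F_2$ is the trace. So $\tilde q\mapsto\operatorname{Tr}\tilde q$ maps the $\mathbf F_4$-quadratic forms on $L$ with polar form $(,)$ to the quadratic forms on $E$ with polar form $(,)$. This map is injective, since the values $\operatorname{Tr}(\lambda^2\tilde q(x))$ determine $\tilde q(x)$. Both sets have $4^n$ elements, so it is bijective. There are two isometry classes on each side, so the class of $\operatorname{Tr}\tilde q$ determines that of $\tilde q$.

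Consequently there is an isometry $\gamma:L\to L'$ between the forms corresponding to $q$. Then $\gamma\oplus\bar\gamma$ belongs to $O(q)$ and carries $L$ to $L'$. This proves (b). Next we show:

(c) *If $2\le2r\le n$, every $L\in\mathcal O_{r-1}$ lies on a line whose other two elements are in $\mathcal O_r$.*

Write $L\cap E=A\oplus\langle a,b\rangle$ with $a,b$ independent, and let $\omega\in\mathbf F_4-\mathbf F_2$. Choose a hyperplane $B$ of $L$ which contains $A$ and $a+\omega b$, but not $a$. Then $B\cap E=A$. Let $L'\ne L$ be an element of $\Delta(E)$ containing $B$. Any $x\in L'\cap E$ is orthogonal to $a+\omega b$. Since $(x,a),(x,b)\in\mathbf F_2$, it is orthogonal to $a$, hence to $L$. Thus $x\in L\cap L'=B$. So $L'\cap E=A$, which proves (c).

Add one element of the nonempty $\mathcal O_r$ with $r$ largest. By (b) we obtain all of $\mathcal O_r$, and by (c) we obtain $\mathcal O_{r-1},\dots,\mathcal O_0$. This proves (a).

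**2.4.** Let $W\subset E$ be admissible, of dimension at least $4$ and codimension $2m>0$. We show:

(a) *There are admissible subspaces $W_i\subset E_i$ $(1\le i\le4)$ of codimension $2m-2$, with $E_1=E$ and $\dim E_i<\dim E$ for $i>1$, such that*
$$g(E,S(W))\le\sum_{i=1}^4g(E_i,S(W_i)).$$

Choose $w\in S(W)$, and $z,z'\in W^\perp$ with $(z,z')=1$. Let $v=w+z$ and $H=W\cap w^\perp$. Since $v\notin W$, we can view $H$ as a subspace of $E_v$. By 2.1(b),
$$g(E,S(W))\le g(E,S(W)\cup\{v\})+g(E_v,S(H)).\tag{b}$$

Consider the first term. If $u,u'\in S(W)$ and $(u,u')=1$, then $u+u'\in S(W)$, and $u'+z$ is the sum of the nonorthogonal vectors $u+z$ and $u+u'$. By 2.2(a) we may therefore replace $S(W)\cup\{v\}$ by $S_1=S(W)\cup(S(W)+z)$. Now
$$g(E,S_1)\le g(E,S_1\cup\{z'\})+g(E_{z'},S(W)).$$
Extend $q$ to $W_1=W\oplus\langle z,z'\rangle$ by $q(z)=0$, $q(z')=1$. Then $W_1$ is admissible, and $S(W_1)$ consists of $S_1$ and the vectors
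$$v_x=x+z'+q(x)z,\qquad x\in W.$$
For $u\in S(W)$, one of $u,u+z$ is not orthogonal to $v_x$, and adding it to $v_x$ gives $v_{x+u}$. Since $v_0=z'$ and $S(W)$ spans $W$, we may replace $S_1\cup\{z'\}$ by $S(W_1)$. We take $E_2=E_{z'}$, $W_2=W$.

Consider the second term of (b). The radical of $(,)$ on $H$ is $\langle w\rangle$, and $q(w)=1$. Changing a complement of $\langle w\rangle$ in $H$ changes the form on it by an arbitrary linear form, so complements of both types exist. Let $W_4$ be a complement, of type $+$ if $\dim W=4$ and of type $-$ otherwise.

Choose $v'\in E_3:=E_v$ orthogonal to $W_4$ with $(v',w)=1$. Extend $q$ to $W_3=H\oplus\langle v'\rangle$ by $q(v')=1$. The plane $\langle w,v'\rangle$ has type $-$, so $W_3$ and $W_4$ have opposite types. Both are admissible.

The elements of $S(W_3)$ outside $H$ are $x+w+v'$ and $x+v'$, where $x\in W_4$, $q(x)=0$. The first is the sum of the nonorthogonal vectors $x+w\in S(H)$ and $v'$. It is not orthogonal to $w$, and adding $w$ gives the second. Thus 2.1(b), with $E_4=(E_3)_{v'}$, gives
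$$g(E_3,S(H))\le g(E_3,S(W_3))+g(E_4,S(W_4)).$$
All four codimensions are $2m-2$. This proves (a).

**2.5.** As in [L23, 1.4], choose a basis $a_1,\dots,a_{2n}$ of $E$ such that $(a_i,a_j)=1$ exactly when $|i-j|=1$. Let $g_d(n)=g(E,\{a_1,\dots,a_d\})$, and set $g_{-1}=g_0$. In $E_{a_{d+1}}$ the images of $a_1,\dots,a_{d-1}$ begin a basis of the same kind; see the map $C_{d+1}$ of [L23, 1.2]. Hence
$$g_d(n)\le g_{d+1}(n)+g_{d-1}(n-1)\qquad(0\le d<2n).\tag{a}$$
We prove the following two statements together, by induction on $n\ge1$.

(b) *If $W\subset E$ is admissible of codimension $2m$, then $g(E,S(W))\le4^m$.*

(c) $g_2(n)\le(2\cdot4^{n-1}-2)/3$, $\quad g_1(n)\le4^{n-1}$, $\quad g_0(n)\le(4^n+2)/3$.

For $n=1$ the geometry is a single line and both statements are clear. Let $n\ge2$. For $\dim W\ge4$, (b) follows by induction on $m$ from 2.3(a) and 2.4(a).

Take $W=\langle a_1,\dots,a_4\rangle$ with $q(a_i)=1$. For $S=\{a_1,\dots,a_4\}$, the set $\hat S$ contains the ten sums $a_i+a_{i+1}+\dots+a_j$, and $q=1$ on these. A nondegenerate form in dimension $4$ takes the value $1$ six times for type $+$ and ten times for type $-$. So $W$ is admissible, $\hat S=S(W)$, and $g_4(n)\le4^{n-2}$. Now (a) and the induction hypothesis give
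$$\begin{aligned}
g_2(n)&\le g_4(n)+g_2(n-1)+g_1(n-1)\le(2\cdot4^{n-1}-2)/3,\\
g_1(n)&\le g_2(n)+g_0(n-1)\le4^{n-1},\\
g_0(n)&\le g_1(n)+g_0(n-1)\le(4^n+2)/3.
\end{aligned}$$
Finally, if $\dim W=2$, then $S(W)$ is a single vector, and (b) is the bound for $g_1(n)$. This completes the induction.

By [Li02], $\Delta(E)$ has an embedding of dimension $(4^n+2)/3$. Together with (c) this gives:

**Theorem 2.6.** *The dual polar space of a nondegenerate Hermitian form on $\mathbf F_4^{2n}$ has generating rank $(4^n+2)/3$.*

## 3. Quadratic spaces

From now on $V$ is quadratic and $k<n$. In this section $k\ge1$ and $\Sigma\subset\Gamma_k(V)$ is closed.

**3.1.** Let $H$ be a nondegenerate hyperplane of Witt index $>k$, and assume that $\Gamma_k(H)\subset\Sigma$. We show:

(a) *If $X\in\Sigma$ and $X\not\subset H$, then $X\cap H$ is full. The full elements of $\Gamma_{k-1}(H)$ form a closed set.*

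The first assertion is 1.2(c) in $V_{X\cap H}$. Let $[A,B]$ be a line of $\Gamma_{k-1}(H)$ with two full elements. The space $V_B$ is nondegenerate of positive Witt index, so it is spanned by isotropic vectors. Hence there is an isotropic $x\in B^\perp-H$. The spaces $T+\langle x\rangle$, $T\in[A,B]$, form a line of $\Gamma_k(V)$ with two elements in $\Sigma$. So all of them lie in $\Sigma$, and every $T\in[A,B]$ is full.

Thus any $T\in\Gamma_{k-1}(H)$ can be made full by adding one element. Every $X\in\Gamma_k(V)$ contains such a $T$. Therefore
$$\operatorname{gr}\Gamma_k(V)\le\operatorname{gr}\Gamma_k(H)+\operatorname{gr}\Gamma_{k-1}(H).\tag{b}$$
If $F$ is perfect and $N>2k+2$, such an $H$ exists: split off $k+1$ hyperbolic planes and take a nondegenerate hyperplane in the remaining summand.

**3.2.** Let $V=\langle e,f\rangle\perp V'$, where $e,f$ is a hyperbolic pair, that is, $Q(e)=Q(f)=0$, $(e,f)=1$. Assume that $e,f$ are full and that $\Gamma_k(V')\subset\Sigma$. We show:

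(a) *Every $T\in\Gamma_{k-1}(V')$ is full. In particular, if $k=1$, then $\Sigma=\Gamma_1(V)$.*

Passing to $V_T$, we may assume that $k=1$. Then $\Sigma$ contains $f$ and all isotropic points of $e^\perp=\langle e\rangle\oplus V'$. Now apply 1.2(c).

In the rest of this subsection $k\ge2$.

(b) *If $X\in\Sigma$ and $Y=X\cap V'$ has dimension $k-2$, then $Y$ is full.*

We may assume that $k=2$, $Y=0$. Let $Z$ be the set of elements of $\Gamma_2(V)$ meeting $V'$ nontrivially. By (a), $Z\subset\Sigma$. Also $Z$ meets every line, since it is the zero set of the linear map $\Lambda^2V\to\Lambda^2\langle e,f\rangle$. Its complement consists of the spaces
$$X(u,v)=\langle e+u,f-v\rangle,$$
where $u,v$ is a hyperbolic pair in $V'$. By 1.2(a) it suffices to show that the complement is connected.

The spaces $X(u,v),X(u,v')$ are collinear if $(v,v')=0$. By 1.2(b) for the hyperplane $u^\perp$ of $V'$, the $X(u,v)$ with given $u$ lie in one component. If $u,u'$ span an isotropic plane, there is an isotropic $v\in V'$ with $(u,v)=(u',v)=1$, and then $X(u,v),X(u',v)$ are collinear. Any two nonzero isotropic vectors of $V'$ are joined by a chain of such pairs $u,u'$, since $V'$ has Witt index at least $2$. This proves (b).

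(c) *The set $\Sigma'$ of full elements of $\Gamma_{k-2}(V')$ is closed.*

Let $[A,B]$ be a line with two elements in $\Sigma'$. Since $\dim B=k-1<n-1$, there is a hyperbolic pair $u,v$ in $V'$ orthogonal to $B$. The spaces $Y+X(u,v)$, $Y\in[A,B]$, form a line with two elements in $\Sigma$. So (c) follows from (b).

By (b), any $Y\in\Gamma_{k-2}(V')$ can be made full by adding one element. Every $X\in\Gamma_k(V)$ contains such a $Y$. Our assumptions persist when $\Sigma$ is enlarged, so (c) gives
$$\operatorname{gr}(\Gamma_k(V)|\Sigma)\le\operatorname{gr}(\Gamma_{k-2}(V')|\Sigma')\le\operatorname{gr}\Gamma_{k-2}(V').\tag{d}$$

**3.3.** In this subsection $V$ is split, $N=8$ and $k=3$. We show:

(a) *Let $a,b,c,d$ be full vectors spanning an isotropic $4$-space. Then $T=\langle x,x'\rangle$ is full for all nonzero $x\in\langle a,b\rangle$, $x'\in\langle c,d\rangle$.*

We may assume that $T$ contains none of $a,b,c,d$. Let $X\in\operatorname{St}(T)$ be orthogonal to $a$. If $a\in X$, then $X\in\Sigma$. Otherwise write $X=\langle x\rangle\oplus X_0$. The line $[X_0,X+\langle a\rangle]$ contains $X$ and the distinct elements $X_0+\langle a\rangle$, $X_0+\langle b\rangle$ of $\Sigma$. So again $X\in\Sigma$.

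Thus $\Sigma_T$ contains all isotropic points of $V_T$ orthogonal to $a$, and likewise all those orthogonal to $c$. The images of $a,c$ in $V_T$ are independent, so these two sets span different hyperplanes. Now (a) follows from 1.2(c).

The next statement is the main step for $k\ge3$.

(b) *Assume that $\operatorname{char}F\ne2$ and that $e_1,f_1,e_2,f_2,e_3,e_4$ are full. Then every nonzero $y\in\langle e_3,e_4\rangle$ is full.*

After rescaling the basis we may assume that $y=e_3-e_4$. Then
$$V_y=\langle e_3,f_3+f_4\rangle\perp V',\qquad V'=\langle e_1,f_1,e_2,f_2\rangle.$$
We check the assumptions of 3.2 for $\Sigma_y\subset\Gamma_2(V_y)$. The stars of $e_3$ and $f_3+f_4$ are copies of the grid $\Gamma_1(V')$, which is generated by $e_1,f_1,e_2,f_2$. So these two vectors are full for $\Sigma_y$. Each element of $\Gamma_2(V')$ contains a nonzero vector $x$ of $\langle e_1,e_2\rangle$ or of $\langle e_1,f_2\rangle$, and $\langle x,y\rangle$ is full by (a). So $\Gamma_2(V')\subset\Sigma_y$.

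Let $z=f_1+f_2-f_3-f_4$ and $X=\langle y,e_1+e_3,z\rangle$. The image of $X$ in $V_y$ meets $V'$ in $0$. By 3.2(b) it suffices to show that $X\in\Sigma$.

The isotropic $4$-space $M=X+\langle e_2+e_4\rangle$ contains
$$T_1=\langle e_1+e_3,e_2+e_4\rangle,\quad T_2=\langle e_1+e_4,e_2+e_3\rangle,\quad T_3=\langle e_1-e_2,e_3-e_4\rangle.$$
These are full by (a). We have $T_1\cap T_2=\langle e_1+e_2+e_3+e_4\rangle$. Since $2\ne0$ in $F$, it follows that $T_1\cap T_2\cap T_3=0$.

The linear forms on $M$ whose kernel belongs to $\Sigma$, together with $0$, form a subspace of $M^*$, because $\Sigma$ is closed. This subspace contains the annihilators of $T_1,T_2,T_3$, so it is all of $M^*$. Hence $X\in\Sigma$, and (b) is proved.

## 4. Prime fields

**4.1.** Let $H$ be split of dimension $6$, over any field $F$. The Klein correspondence identifies $\Gamma_1(H)$ with the lines of $\mathbf P^3(F)$, and $\Gamma_2(H)$ with the flags $(p,\pi)$ consisting of a point and a plane through it. A line of $\Gamma_2(H)$ is obtained by fixing $p$ and moving $\pi$ in a pencil, or by fixing $\pi$ and moving $p$ along a line. The star of a line $\ell$ of $\mathbf P^3$ consists of the flags with $p\in\ell\subset\pi$.

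Let $\Sigma\subset\Gamma_2(H)$ be closed. For fixed $p$, the planes $\pi$ with $(p,\pi)\in\Sigma$ form a linear system, and dually. Call a point or plane *saturated* if all flags involving it lie in $\Sigma$. A plane spanned by saturated points is saturated, and so is a point which is an intersection of saturated planes. Joins and intersections produce from a projective frame all points defined over $F_0$ relative to that frame (the Möbius net). So if $F=F_0$ and some projective frame is saturated, then $\Sigma=\Gamma_2(H)$. We show:

(a) *If $F=F_0$, the stars of $e_1,f_1,e_2,f_2$ and three further elements generate $\Gamma_2(H)$.*

The four vectors correspond to the sides $p_ip'_j$ $(i,j\in\{1,2\})$ of a skew quadrilateral. Each vertex lies on two sides, so it is saturated.

If $p$ lies on the line $\ell$ joining two saturated points, then $(p,\pi)\in\Sigma$ for all $\pi\supset\ell$. Hence one more flag saturates $p$. In this way we saturate a third point $p_3$ of $p_1p_2$, a third point $p'_3$ of $p'_1p'_2$, and a third point $p$ of $p_3p'_3$. Then $p_1,p_2,p'_1,p'_2,p$ is a projective frame. This proves (a).

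**4.2.** We show by induction on $k$:

(a) *If $F=F_0$, and $\operatorname{char}F\ne2$ or $k\le2$, then $\operatorname{gr}\Gamma_k(V)\le\binom Nk$.*

This is clear for $k=0$. By 3.1(b) we may assume that $N=2k+2$, so that $V$ is split.

For $j=0,1,2$, let $r_j(k)$ be the least number of elements which generate $\Gamma_k(V)$ together with the stars of $e_i,f_i$ $(i\le j)$. Let $c_j(k)$ be the coefficient of $t^k$ in $(1+t^2)^j(1+t)^{2k+2-2j}$. As part of the induction we prove that $r_j(k)\le c_j(k)$. The case $j=0$ is (a).

For $k=1$ the required bounds are $4,2,0$, and they hold for the grid. Let $k\ge2$. For $j=0,1$, apply 1.1(a) to $e_{j+1}$ and then to $f_{j+1}$. This gives
$$r_j(k)\le2r_j(k-1)+r_{j+1}(k).$$
Since $(1+t)^2=2t+(1+t^2)$, the $c_j(k)$ satisfy the same relation with equality. It remains to show that
$$r_2(k)\le c_2(k)=3\binom{2k-2}{k-2}+\binom{2k-2}{k-4}.\tag{b}$$

Write $V=\langle e_1,f_1\rangle\perp V'$ and $V'=\langle e_2,f_2\rangle\perp V''$. By induction, $\Gamma_{k-2}(V'')$ has a generating set $\mathcal G$ with at most $\binom{2k-2}{k-2}$ elements. Start with the stars of $e_1,f_1,e_2,f_2$. For each $Y\in\mathcal G$ we have $\dim V_Y=6$, so by 4.1(a) we can make $Y$ full by adding three elements. Let $\Sigma$ be the closed set so generated. If $k=2$ we are done. Assume that $k\ge3$.

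Let $[A,B]$ be a line of $\Gamma_{k-2}(V'')$ with two full elements. Then $\dim V_A=8$, and 3.3(b) applied to $\Sigma_A$ shows that all elements of $[A,B]$ are full. Since $\mathcal G$ generates, every element of $\Gamma_{k-2}(V'')$ is full. Each element of $\Gamma_k(V')$ contains one of these, so $\Gamma_k(V')\subset\Sigma$.

Thus 3.2 applies to $\Sigma$. The closed set $\Sigma'\subset\Gamma_{k-2}(V')$ of 3.2(c) contains $\Gamma_{k-2}(V'')$ and the stars of $e_2,f_2$. So 3.2 applies to $\Sigma'$ as well. If $k=3$, then $\Sigma'=\Gamma_1(V')$ by 3.2(a), and nothing more is needed. If $k\ge4$, we use 3.2(d) twice and then the induction hypothesis:
$$\operatorname{gr}(\Gamma_k(V)|\Sigma)\le\operatorname{gr}(\Gamma_{k-2}(V')|\Sigma')\le\operatorname{gr}\Gamma_{k-4}(V'')\le\binom{2k-2}{k-4}.$$
This proves (b), and hence (a).

## 5. Algebraic extensions

In this section $F$ is algebraic over $F_0$. In particular, $F$ is perfect and separable over $F_0$.

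**5.1.** We show:

(a) *If $\operatorname{char}F\ne2$ and $V$ is split of dimension $7$, then $\Gamma_2(V)$ is generated by its rational elements.*

Let $\Sigma$ be the closed set they generate. By 1.2(d), every nonzero rational isotropic vector is full. Write $V=H\perp\langle\rho\rangle$. Over $F_0$ we identify $H$ with $\Lambda^2F^4$, carrying the Plücker form multiplied by a scalar in $F_0^*$. Any scalar is allowed, since all these forms are split. We use the language of 4.1 for $\Sigma\cap\Gamma_2(H)$. Rational points and planes are saturated, and $\Sigma$ is stable under $SL_4(F_0)$.

Take affine coordinates $x_1,x_2,x_3$ on $\mathbf P^3$. We first show:

(b) *For $c\in F_0$, every flag consisting of a point of the surface $x_3=x_1x_2+c$ and its tangent plane lies in $\Sigma$.*

By translation we may assume that $c=0$. The two rulings of the surface span nondegenerate rational $3$-spaces $U_1,U_2$, with $H=U_1\perp U_2$. Over $F_0$, the space $U_2$ is the orthogonal sum of a hyperbolic plane and some $\langle u\rangle$. Choose the scalar above so that $Q(u)=-1$. Then $U=U_2\perp\langle\rho\rangle$ is split over $F_0$.

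Let $y\in U_1$ be any nonzero isotropic vector. The elements $\langle z\rangle\in\Gamma_1(U)$ with $\langle y,z\rangle\in\Sigma$ form a closed set. It contains the rational elements, since these are full, so it is all of $\Gamma_1(U)$. The spaces $\langle y,z\rangle$ with $y\in U_1$, $z\in U_2$ are exactly the tangent flags. This proves (b).

For an affine point $p$, let $\Lambda(p)$ be the vector space of covectors at $p$ defining planes $\pi$ with $(p,\pi)\in\Sigma$, together with $0$. The point at infinity of each coordinate axis is saturated. Therefore:

(c) *If $\xi\in\Lambda(p)$ does not involve $dx_i$, then $\xi\in\Lambda(p')$ whenever $p'$ differs from $p$ only in the coordinate $x_i$.*

Fix $t\in F$. We show:

(d) *For any polynomial $\varphi\in F_0[T]$ and any $s\in F$, we have $dx_2-\varphi'(t)\,dx_1\in\Lambda(t,\varphi(t),s)$.*

For constant $\varphi$ the plane in question is rational, so (d) holds. It suffices to deduce (d) for $\psi=T\varphi+c$, $c\in F_0$, from (d) for $\varphi$. By hypothesis and by (b), the space $\Lambda(t,\varphi(t),\psi(t))$ contains
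$$dx_2-\varphi'(t)\,dx_1,\qquad dx_3-\varphi(t)\,dx_1-t\,dx_2.$$
Hence it contains $dx_3-\psi'(t)\,dx_1$. By (c), so does $\Lambda(t,\psi(t),\psi(t))$. This last space also contains $dx_2-dx_3$, which defines a rational plane. Adding these two covectors and using (c) again gives (d) for $\psi$.

Now take for $\varphi$ the minimal polynomial of $t$, so that $\varphi(t)=0\ne\varphi'(t)$. The space $\Lambda(t,0,0)$ contains $dx_2,dx_3$, which define rational planes. By (d) it also contains $dx_1$. Thus all points of the first axis are saturated.

By the action of $SL_4(F_0)$, the same holds on all six edges of the coordinate tetrahedron. Every plane is spanned by its points on these edges, so every plane is saturated. Thus $\Gamma_2(H)\subset\Sigma$. By 3.1(a) and 1.2(d), all elements of $\Gamma_1(H)$ are full. This proves (a).

**Theorem 5.2.** *If $V$ is split and $N\ge2k+3$, then $\Gamma_k(V)$ is generated by its rational elements.*

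We argue by induction on $k$, and for fixed $k$ on $N$. The case $k=0$ is trivial and $k=1$ is 1.2(d). Let $k\ge2$. Let $R$ be the set of rational elements and $\Sigma$ the closed set it generates.

If $N>2k+3$, take a split rational hyperplane $H$. By induction, $\Gamma_k(H)\subset\Sigma$. The rational elements of $\Gamma_{k-1}(H)$ are full by 1.2(d), and they generate $\Gamma_{k-1}(H)$ by induction. So the result follows from 3.1(a).

Now let $N=2k+3$. By 5.1(a) we may assume that $k\ge3$ or $\operatorname{char}F=2$. Let $G\subset O(V)$ be the group generated by the root subgroups for the given basis. It is transitive on $\Gamma_k(V)$. We note:

(a) *$G$ is generated by elements each of which fixes pointwise a rational subspace of codimension $<k$.*

Indeed, a root element is an Eichler transformation which fixes $\{u,v\}^\perp$ for two basis vectors $u,v$. This gives (a) for $k\ge3$. In characteristic $2$ we have $G\cong Sp(V/\langle\rho\rangle)$, as $F$ is perfect. Each root element of this symplectic group is a product of at most three transvections with rational centres. Such a transvection lifts to
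$$x\mapsto x+t(x,u)\rho+t^2(x,u)u,$$
with $t\in F$ and $u$ rational and isotropic. This lift fixes $u^\perp$, which gives (a) for $k\ge2$.

Suppose that $g\in G$ satisfies $gR\subset\Sigma$. For any nonzero rational isotropic vector $x$, the induction hypothesis in $V_x$ shows that $gx$ is full. Let $s$ be as in (a), and let $X\in R$. Then $X$ contains a nonzero rational vector $x$ fixed by $s$. Hence $gsX\in\operatorname{St}(gx)\subset\Sigma$, so that $gsR\subset\Sigma$.

Starting from $g=1$, we obtain $gR\subset\Sigma$ for all $g\in G$. By transitivity the theorem follows.

**5.3.** We recall two facts about embeddings. If $\operatorname{char}F\ne2$ and $k<n$, the Plücker embedding of $\Gamma_k(V)$ spans $\Lambda^kV$, see [CGP20]. This also holds for $k\le1$ in any characteristic. If $V$ is split of odd dimension and $n>2$, the Weyl embedding of $\Gamma_2(V)$ has dimension $\binom N2$ in any characteristic, see [CP13].

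**Theorem 5.4.** *Let $F$ be algebraic over $F_0$. Let $V$ be a nondegenerate quadratic space over $F$, of dimension $N$ and Witt index $n>k$. Assume that*

(i) *$\operatorname{char}F\ne2$ or $k\le2$;*

(ii) *$N\ge2k+3$ or $F=F_0$.*

*Then $\operatorname{gr}\Gamma_k(V)=\binom Nk$.*

We first prove the upper bound. For $F=F_0$ it is 4.2(a). If $N=2k+3$, a scalar multiple of $Q$ is split, and scaling does not change the geometry. A generating set for the geometry over $F_0$ generates all rational elements, hence all of $\Gamma_k(V)$ by 5.2. So the bound holds in this case too. For larger $N$ it follows by induction from 3.1(b).

The lower bound follows from 5.3, except when $\operatorname{char}F=2$, $k=2$ and $N$ is even. In that case let $\tilde V=V\perp\langle\rho\rangle$ with $Q(\rho)=1$. This space is split, since $F$ is perfect. By 5.3 and 3.1(b),
$$\binom{N+1}2\le\operatorname{gr}\Gamma_2(\tilde V)\le\operatorname{gr}\Gamma_2(V)+N.$$
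The theorem is proved.

**5.5.** If $\operatorname{char}F\ne2$ in 5.4, no embedding has larger dimension than the Plücker embedding. So the latter is universal, in the sense that it is not a proper quotient of another embedding. For split forms and $k=2,3$ this was known, see [CP13], [CGP21, 1.2.1].

## 6. Characteristic two

**6.1.** Condition (i) in 5.4 cannot be omitted. We show:

(a) *If $V$ is split of dimension $8$ over $\mathbf F_2$, then $\operatorname{gr}\Gamma_3(V)\ge57>\binom83$.*

In the coordinates of 0.4, set
$$\theta=x_1y_1x_2y_2+x_3y_3x_4y_4,\qquad\phi(X)=\sum_{x\in X}\theta(x)\in\mathbf F_2.$$
Let $U=\langle e_1,f_1,e_2,f_2\rangle$, and let $M$ be an isotropic $4$-space. The sum over $M$ of the first monomial is $1$ exactly when $M\cap U^\perp=0$. The sum of the second is $1$ exactly when $M\cap U=0$. Since $M=M^\perp$, these conditions are equivalent, so $\theta$ has sum $0$ on $M$. It follows that $\phi$ has sum $0$ on every line of $\Gamma_3(V)$.

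If $e_1\in X$, the first monomial vanishes on $X$ and the second is invariant under translation by $e_1$. So $\phi(X)=0$. By symmetry, $\phi$ vanishes on the stars of all eight basis vectors. On the other hand,
$$\phi\big(\langle e_1+f_1+e_2+f_2,\ e_1+e_2+e_3,\ e_1+f_2+f_3\rangle\big)=1,$$
since $\theta$ is nonzero on this space only at the first listed vector.

Consider the embedding $X\mapsto s^+\otimes s^-$, where $s^\pm$ are the pure spinors of the two maximal isotropic subspaces containing $X$. On $\operatorname{St}(e_1)$ it is the embedding of the flags of $\mathbf P^3$ as traceless matrices of rank one. Write $\epsilon_i$ for the weight of $e_i$. The span of this star is then the sum of twelve lines, of weights $\epsilon_1\pm\epsilon_i\pm\epsilon_j$, and a $3$-space of weight $\epsilon_1$. So the eight stars span a space of dimension at least $32+8\cdot3=56$.

Hence $X\mapsto(s^+\otimes s^-,\phi(X))$ is an embedding of dimension at least $57$. This proves (a).
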